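\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
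\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Gauss}{\mathbb{Z}[\sqrt{-1}]}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Rigidity and cylindricity are undecidable]{Rigidity of graded domains and cylindricity of Fano varieties are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every sufficiently large dimension, no algorithm decides whether a smooth Fano variety contains a cylinder, or whether it contains an anticanonical polar cylinder. This is so already within a single family of complete intersections in a product of two projective spaces. We also prove that no algorithm decides whether a graded unique factorization domain has a nonzero locally nilpotent derivation, even when the domain is defined by one homogeneous equation of fixed degree in a fixed number of variables. The proofs use a rigidity criterion based on reduction modulo a prime.
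\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be an algebraically closed field of characteristic zero. A $\bk$-domain $B$ is called {\it rigid\/} if its only locally nilpotent derivation is zero. A {\it cylinder\/} in a variety $Y$ is a nonempty open subset isomorphic to $Z\times\aff^1$ for some affine variety $Z$. If $Y$ is projective and $H$ is an ample divisor, a cylinder is {\it $H$-polar\/} when its complement is the support of an effective divisor linearly equivalent to a positive multiple of $H$.

These notions are two forms of one problem. Kishimoto, Prokhorov and Zaidenberg \cite{KPZ13} showed that the section ring of $(Y,H)$ is non-rigid exactly when $Y$ contains an $H$-polar cylinder, and Chitayat and Daigle \cite{CD21} extended this to a large class of graded domains (see \ref{known}). The equivalence leaves us with the question that motivated it:
\begin{quote}
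{\it Given the equations of a graded domain, or of a projective variety, how can one tell whether the domain is rigid, or whether the variety contains a cylinder?}
\end{quote}

On the algebraic side, this asks whether the Makar-Limanov invariant of $B$ is all of $B$. Methods for computing that invariant are developed in \cite{KML07}, and \cite{Chi26} surveys the case of Pham-Brieskorn rings. On the geometric side, the main case is that of Fano varieties. Cheltsov, Park, Prokhorov and Zaidenberg ask for a description of the Fano varieties that have no $(-K_Y)$-polar cylinder, and for a description, on a given Fano variety, of the ample classes that admit a polar cylinder \cite[Problems 1.24 and 1.33]{CPPZ21}. The first problem is solved for del Pezzo surfaces with Du Val singularities (see \cite[Section 2]{CPPZ21}). For recent progress on threefolds and on weighted complete intersections, see \cite{Vir26} and \cite{DKKW26}.

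We show that none of these problems has an algorithmic solution. Let $\cP$ be the set of prime numbers congruent to $3$ modulo $4$.

\begin{theorem}\label{main}
Let $S$ be a recursively enumerable subset of $\cP$. For every sufficiently large $N$, there exist positive integers $a,b,c,e$ and an algorithm which, given $\ell\in\cP$, produces $c$ forms of bidegree $(e,2)$ on $\PP^a\times\PP^b$, with coefficients in $\Qbar$, having the following properties. Let $Y_\ell\subset\PP^a_\bk\times\PP^b_\bk$ be the scheme and $B_\ell$ the $\ZZ^2$-graded $\bk$-algebra defined by these forms.
\begin{enumerate}
\item $Y_\ell$ is a smooth Fano variety of dimension $a+b-c=N$ and Picard number $2$, and $B_\ell$ is a UFD.
\item If $\ell\in S$, then $B_\ell$ is non-rigid and $Y_\ell$ contains an $H$-polar cylinder for every ample divisor $H$.
\item If $\ell\notin S$, then $B_\ell$ is rigid and $Y_\ell$ contains no cylinder at all.
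\end{enumerate}
\end{theorem}

Taking for $S$ a set that is not recursive, we obtain:

\begin{corollary}\label{undec}
For every sufficiently large $N$, each of the following questions is undecidable.
\begin{enumerate}
\item Does a given smooth Fano variety $Y$ of dimension $N$ contain a cylinder?
\item Does it contain a $(-K_Y)$-polar cylinder? Equivalently, is its anticanonical ring non-rigid?
\item Does a given locally factorial Fano variety of dimension $N+1$, with canonical singularities and Picard number $1$, contain a cylinder?
\end{enumerate}
Moreover, there is a rational function field $L$ over $\bk$, in finitely many variables, over which it is undecidable whether a smooth Fano complete intersection of quadrics contains a cylinder.
\end{corollary}

Theorem \ref{main} and Corollary \ref{undec} are proved in paragraphs \ref{proofmain} and \ref{proofundec}. Note that the varieties $Y_\ell$ all belong to one algebraic family. So the set of cylindrical members of that family is not constructible: no finite list of polynomial equations and inequations in the coefficients describes it.

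For rings, one equation is enough. A domain $B$ is {\it stably rigid\/} if, for every $n$, each locally nilpotent derivation of $B^{[n]}$ vanishes on $B$. The following is proved in \ref{proofhyp}.

\begin{theorem}\label{hyp}
For each of the following questions, there exist $n$ and $d$ such that the question is undecidable for homogeneous polynomials $F\in\Qbar[X_1,\dots,X_n]$ of degree $d$. We write $R=\bk[X_1,\dots,X_n]$.
\begin{enumerate}
\item Given that $R/(F)$ is a UFD, is it rigid?
\item Does $F$ belong to the kernel of a nonzero locally nilpotent derivation of $R$?
\item Is $R[1/F]$ rigid?
\item Is $R[1/F]$ stably rigid?
\end{enumerate}
\end{theorem}

The closest earlier undecidability results that we know concern maps between varieties. Kim and Roush \cite{KR92} proved that Hilbert's tenth problem over $\mathbb{C}(t_1,t_2)$ is undecidable, which means that one cannot decide the existence of rational sections (see also \cite{Eis04}, \cite{Poo12}). Kanel-Belov and Chilikov \cite{KC19} treated the existence of embeddings. We need a variant of the theorem of Kim and Roush for {\it homogeneous\/} equations, in a family of bounded size, that remains true modulo a prime. It is proved in Section \ref{secforms}. Two ideas used there are borrowed: the representation of numbers by endomorphisms of an elliptic curve is due to Denef \cite{Den78}, and the use of a conic together with Tsen's theorem is due to Kim and Roush.

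The remaining difficulty is to exclude {\it all\/} cylinders from a smooth Fano variety. The standard obstructions are non-ruledness and the inequality $\alpha(Y)\ge1$ for Tian's invariant (see \cite{CPPZ21}, \cite{DKKW26}). We use neither. Instead we arrange that the reduction of $B_\ell$ modulo $5$ is singular along a prescribed divisor. An action of the additive group specializes to the reduction and must preserve that divisor, so certain quadratic forms are constant along its orbits. If these forms have no common zero over the relevant function field, the action is trivial. The specialization step is an arithmetic version of the usual passage to an associated graded ring (\cite{DHM01}, \cite{KML07}). The strategy of degenerating a Fano variety to positive characteristic comes from Koll\'ar \cite{Kol95}. Pfister forms allow the dimension to be exponentially large compared with the degree, as in Schreieder's work on stable irrationality \cite{Sch19}.

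The dimensions produced by the proof are very large. We obtain no information about threefolds, or about smooth Fano varieties of Picard number $1$ over $\bk$ itself.

\subsection*{Conventions}
We regard $\Qbar$ as a subfield of $\bk$. The input of an algorithm is a finite list of polynomials with coefficients in $\Qbar$ (in the last assertion of Corollary \ref{undec}, the variables of $L$ also occur). Rigidity and cylindricity refer to the objects that these polynomials define over $\bk$ (or $L$). The symbol $B^{[n]}$ denotes a polynomial ring in $n$ variables over $B$, and $\bbD(h)$ is the open subset $\Spec B_h$ of $\Spec B$. If $B$ is graded by an abelian group and $d$ is an element of that group, then $B^{(d)}=\bigoplus_{i\in\ZZ d}B_i$.

\section{Preliminaries}

\begin{para}\label{known}
We shall use three known facts.
\begin{enumerate}
\item Let $B$ be an affine domain over a field of characteristic zero. If $B_h$ is a polynomial ring in one variable over a subring, for some $h\ne0$, then $B$ is non-rigid. (Multiply the derivative with respect to the variable by a large power of $h$.)
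\item \cite[Theorem 1.2]{CD21} Let $B$ be an $\NN$-graded affine domain over a field of characteristic zero, of transcendence degree at least $2$ over $B_0$. If $B$ is non-rigid, then there is a nonzero homogeneous $h$ of positive degree such that the open subset $\{h\ne0\}$ of $\Proj B$ is a cylinder.
\item \cite[Corollary 3.2]{KPZ13} Let $H$ be an ample Cartier divisor on a normal projective $\bk$-variety $Y$ of positive dimension. Then $\bigoplus_{i\ge0}H^0(Y,\cO_Y(iH))$ is non-rigid if and only if $Y$ contains an $H$-polar cylinder.
\end{enumerate}
\end{para}

\begin{lemma}\label{ufd}
Let $B=\bk[X_1,\dots,X_n]/(F_1,\dots,F_c)$, where the $F_i$ are homogeneous of positive degree. If $\dim B=n-c$ and the singular locus of $\Spec B$ has codimension at least $4$, then $B$ is a UFD.
\end{lemma}

\begin{proof}
The ring $B$ is a complete intersection and is regular in codimension $1$, so it is normal. Its spectrum is connected, so it is a domain. A local complete intersection that is factorial in codimension at most $3$ is factorial \cite[XI, 3.14]{SGA2}. This applies to the localization of $B$ at $B_+$, which has the same divisor class group as $B$ by \cite[Corollary 10.3]{Fos73}.
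\end{proof}

\begin{lemma}\label{lift}
Let $B$ be an affine UFD over a field of characteristic zero. Suppose that some nonempty open subset of $\Spec B$ is a principal $\Gm^q$-bundle over a variety $Y$. If $Y$ contains a cylinder, then $B$ is non-rigid.
\end{lemma}

\begin{proof}
Let $Z\times\aff^1$ be a cylinder in $Y$. We may shrink $Z$ so that it is smooth, and then $\Pic(Z\times\aff^1)=\Pic Z$. After shrinking $Z$ again, the bundle is trivial over the cylinder. So $\Spec B$ has an affine open subset isomorphic to $Z\times\Gm^q\times\aff^1$. Its complement is empty or has pure codimension $1$. As $B$ is a UFD, the open subset is of the form $\bbD(h)$, and \ref{known}(a) applies.
\end{proof}

A system $g=(g_1,\dots,g_r)$ of quadratic forms in $s$ variables is {\it isotropic\/} over a field $L$ if the forms have a common zero in $L^s\setminus\{0\}$, and {\it anisotropic\/} otherwise. Part (a) of the next result is a familiar argument of Springer, applied to systems.

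\begin{lemma}\label{aniso}
Let $g$ be a system of quadratic forms in $s$ variables that is anisotropic over $L$.
\begin{enumerate}
\item Let $\mu_1,\dots,\mu_m$ be distinct squarefree monomials in indeterminates $\lambda_1,\dots,\lambda_j$, and let $X_1,\dots,X_m$ be disjoint $s$-tuples of variables. Then the system $\sum_i\mu_i\,g(X_i)$ is anisotropic over every purely transcendental extension of $L(\lambda_1,\dots,\lambda_j)$.
\item If $\xi\in L[T]^s$ and $g_\nu(\xi)\in L$ for all $\nu$, then $\xi\in L^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $g(\xi)+\lambda g(\xi')=0$, where $\xi,\xi'\in L[\lambda]^s$ are not both divisible by $\lambda$. Reduction modulo $\lambda$ shows that $\lambda$ divides $\xi$. Dividing the equation by $\lambda$ and reducing again, we find that $\lambda$ divides $\xi'$, a contradiction. So $g(X)+\lambda g(X')$ is anisotropic over $L(\lambda)$, and in particular so is $g$. Assertion (a) follows by induction, since setting some variables equal to zero preserves anisotropy.

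(b) If $\xi$ had positive degree, its leading coefficient would be a nontrivial zero of $g$.
\end{proof}

\section{Rigidity by reduction modulo a prime}

\begin{definition}
Let $R$ be a domain containing a field $\kappa$. A {\it flow\/} of $R$ is a $\kappa$-algebra homomorphism $\phi:R\to R[T]$ such that $\phi(x)\equiv x \pmod T$ for all $x\in R$. We say that $\phi$ {\it fixes\/} $x$ if $\phi(x)=x$, and that $\phi$ is {\it trivial\/} if it fixes every element.
\end{definition}

No group law is required. Since the units of $R[T]$ belong to $R$, {\it every flow fixes the units of $R$}. In characteristic zero, a locally nilpotent derivation $D$ defines the flow $\exp(TD)$, whose fixed elements are those of $\ker D$.

\begin{proposition}\label{criterion}
Let $\oo$ be a valuation ring of $\bk$, with residue field $\kappa$, and let $F_1,\dots,F_c\in\oo[X_1,\dots,X_n]$ be homogeneous of positive degree. Set
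$$
\cB=\oo[X_1,\dots,X_n]/(F_1,\dots,F_c),\qquad B=\cB\otimes_\oo\bk,\qquad \bar B=\cB\otimes_\oo\kappa .
$$
Assume that:
\begin{itemize}
\item[(i)] $B$ and $\bar B$ are domains of dimension $n-c$;
\item[(ii)] the regular locus of $\Spec\bar B$ is $\bbD(h)$, for some $h\in\bar B\setminus\{0\}$;
\item[(iii)] every flow of $\bar B_h$ is trivial.
\end{itemize}
Then $B$ is rigid.
\end{proposition}

\begin{proof}
By (i), the $F_i$ form a regular sequence over $\bk$ and over $\kappa$, so $B$ and $\bar B$ have the same Hilbert function. A finitely generated module over a local domain is free if its generic and closed fibers have the same dimension. Hence each graded piece of $\cB$ is free over $\oo$. In particular $\cB\subseteq B$, and we may fix an $\oo$-basis $(\epsilon_q)$ of $\cB$.

Suppose that $D$ is a nonzero locally nilpotent derivation of $B$. Let $x_i\in\cB$ be the image of $X_i$, and write
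$$
\frac{D^m(x_i)}{m!}=\sum_q\gamma_{imq}\,\epsilon_q\qquad(m\ge1,\ \gamma_{imq}\in\bk).
$$
Only finitely many $\gamma_{imq}$ are nonzero, and at least one is. The value group is divisible, because $\bk$ is algebraically closed. So there exists $\rho\in\bk^*$ such that
$$
\val(\rho)=\max\big\{-\val(\gamma_{imq})/m \ \big|\ \gamma_{imq}\ne0\big\}.
$$
Then all $\rho^m\gamma_{imq}$ belong to $\oo$, and at least one of them is a unit. It follows that the mutually inverse automorphisms $\exp(\pm\rho TD)$ of $B[T]$ preserve $\cB[T]$. They induce automorphisms of the $\kappa[T]$-algebra $\bar B[T]$ that are congruent to the identity modulo $T$, but are not the identity.

An automorphism of $\bar B[T]$ preserves the regular locus of its spectrum, which is $\Spec\bar B_h[T]$ by (ii). So it extends to an automorphism of $\bar B_h[T]$. We obtain a nontrivial flow of $\bar B_h$, contradicting (iii).
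\end{proof}

The following device will be used to prescribe the singular locus in (ii).

\begin{lemma}\label{monomial}
Let $\alpha,\beta\ge2$ be relatively prime.
\begin{enumerate}
\item If $C$ is a domain and $h\in C\setminus\{0\}$, then $C'=C[y,v]/(y^\alpha v^\beta-h)$ is a domain containing $C$, and $C'_h$ is a Laurent polynomial ring in one variable over $C_h$.
\item The differential of $y^\alpha v^\beta$ vanishes at every point where $y^\alpha v^\beta$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomials not divisible by $y^\alpha v^\beta$ form a $C$-basis of $C'$, so $C\subseteq C'\subseteq C'_h$. In $C'_h$ both $y$ and $v$ are units. As $(\alpha,\beta)$ is part of a basis of $\ZZ^2$, a monomial change of variables proves (a). Assertion (b) is clear.
\end{proof}

\section{Quadratic forms over a function field}\label{secforms}

From now on, $S$ is a fixed recursively enumerable subset of $\cP$.

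\begin{notation}
Let $\Lambda=\ZZ\big[\tfrac12,\theta,\tfrac1{\theta(\theta-1)}\big]$, where $\theta$ is an indeterminate. Consider the elliptic curves over $\Lambda$
$$
E:\ y^2=x^3-x\qquad\text{and}\qquad E_\theta:\ y^2=x(x-1)(x-\theta).
$$
If $\kappa$ is an algebraically closed field of characteristic $0$ or $5$ and $\ell\in\cP$, we say that a homomorphism $\Lambda\to\kappa$ is {\it of level $\ell$\/} if, over $\kappa$, there exists an isogeny $E\to E_\theta$ of degree $\ell$.
\end{notation}

Over such a field we have $\End(E)=\Gauss$. Indeed, $E$ has the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$, and $\End(E)$ is an order in a quadratic field. In characteristic $5$ the last assertion holds because $E$ has $8$ points over $\mathbb{F}_5$ and is therefore ordinary.

The goal of this section is:

\begin{theorem}\label{forms}
There exists a system $g=(g_1,\dots,g_r)$ of quadratic forms in $s$ variables, with coefficients in $\Lambda[t_1,t_2,t_3]$, such that the following holds. For every algebraically closed field $\kappa$ of characteristic $0$ or $5$, every $\ell\in\cP$ and every homomorphism $\Lambda\to\kappa$ of level $\ell$,
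$$
\text{$g$ is isotropic over $\kappa(t_1,t_2,t_3)$}\iff \ell\in S .
$$
\end{theorem}

Paragraphs \ref{dep}--\ref{proofforms} contain the proof. In them, $\Lambda\to\kappa$ is of level $\ell$, and varieties are over $\kappa$ unless we say otherwise.

\begin{para}\label{dep}
Let $A=E\times E\times E_\theta$, let $p_1,p_2,p_3$ be the projections, and let $K$ be the function field of $A$. Let $E',E''\in\{E,E_\theta\}$. An element of $E'(K)$ is the same thing as a morphism $A\to E'$, and such a morphism is the sum of a constant and a homomorphism, called its {\it linear part}. For $\phi\in E'(K)$ and $\psi\in E''(K)$, we write
$$
\phi\parallel\psi\quad\text{if the morphism $(\phi,\psi):A\to E'\times E''$ is not surjective.}
$$
This relation depends only on the linear parts. We note:
\begin{equation}\label{factor}
\begin{minipage}{.85\textwidth}
\it if $\phi,\psi$ are homomorphisms and $\phi$ has a right inverse, then $\phi\parallel\psi$ if and only if $\psi=\gamma\phi$ for some homomorphism $\gamma:E'\to E''$.
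\end{minipage}
\end{equation}
Indeed, in that case $A\cong E'\times\ker\phi$, and both conditions say that $\psi$ vanishes on the abelian variety $\ker\phi$.

The coordinate $y$ defines morphisms $(y_0':y_1'):E'\to\PP^1$ and $(y_0'':y_1''):E''\to\PP^1$, where $y=y_1/y_0$. Let $\cC\subset E'\times E''\times\PP^2$ be the closed subscheme with equation
$$
y_1'y_0''\,X^2+y_0'y_1''\,Y^2=y_0'y_0''\,Z^2 .
$$
These morphisms, and hence $\cC$, are defined over $\Lambda$.
\end{para}

\begin{lemma}\label{conic}
We have $\phi\parallel\psi$ if and only if $(\phi,\psi)$ lifts to a point of $\cC(K)$.
\end{lemma}

\begin{proof}
If $\phi\parallel\psi$, then the point $(\phi,\psi)$ is defined over a subfield of $K$ of transcendence degree at most $1$ over $\kappa$. Over that subfield every ternary quadratic form has a nontrivial zero, by Tsen's theorem.

Suppose now that $(\phi,\psi)$ is surjective and lifts to a rational map $A\dashrightarrow\cC$. By Poincar\'e's reducibility theorem, there is a homomorphism $\sigma:E'\times E''\to A$ whose composition with the linear part of $(\phi,\psi)$ is multiplication by some $n\ge1$. Compose the rational map with a translate of $\sigma$ whose image meets its domain of definition. This shows that $f'X^2+f''Y^2-Z^2$ is isotropic over $\kappa(E'\times E'')$, where $f'\in\kappa(E')$ and $f''\in\kappa(E'')$ are functions of the form $Q\mapsto y(nQ+Q_0)$.

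The function $y$ has a simple zero, and the inseparable degree of multiplication by $n$ is odd. So each of $f',f''$ has a zero of odd order. Let $\xi,\eta$ be local parameters at these zeros. Over the extension $\kappa((\xi))((\eta))$ of $\kappa(E'\times E'')$, our form is equivalent to $\xi X^2+\eta Y^2-Z^2$. This form is anisotropic, since the valuations of its three terms lie in distinct classes of $\ZZ^2/2\ZZ^2$. We have reached a contradiction.
\end{proof}

\begin{para}\label{system}
Every recursively enumerable set of integers is Diophantine over $\ZZ$, by the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Dav73}), and $\ZZ$ is Diophantine over $\Gauss$ by \cite{Den75}. So $S$ is Diophantine over $\Gauss$. The equations may be taken with coefficients in $\ZZ$: replace $\sqrt{-1}$ by an unknown whose square is $-1$, and use that conjugation fixes $S$. After introducing further unknowns, we obtain a finite system $\Sigma$ of equations in $z_1,\dots,z_M$, each of one of the types
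$$
z_i=1,\qquad z_i+z_j=z_k,\qquad z_iz_j=z_k,
$$
such that $S$ is the set of values taken by $z_1$ on the solutions of $\Sigma$ in $\Gauss$.

Consider the following conditions on unknowns $\phi_1,\dots,\phi_M,\psi_1,\dots,\psi_M,\omega\in E(K)$ and $\chi\in E_\theta(K)$:
\begin{itemize}
\item[(i)] $p_1\parallel\phi_i$, \ $p_2\parallel\psi_i$ \ and \ $(p_1+p_2)\parallel(\phi_i+\psi_i)$, for all $i$;
\item[(ii)] for each equation of $\Sigma$, according to its type,
$$
\phi_i=p_1,\qquad \phi_i+\phi_j=\phi_k,\qquad (p_1+\psi_i)\parallel(\phi_j+\psi_k);
$$
\item[(iii)] $p_1\parallel\chi$, \ $p_3\parallel\omega$ \ and \ $(p_3+\chi)\parallel(\omega+\phi_1)$.
\end{itemize}
\end{para}

\begin{lemma}\label{solvable}
The conditions of \ref{system} have a solution if and only if $\ell\in S$.
\end{lemma}

\begin{proof}
The linear parts of a solution form a solution, so we may restrict ourselves to homomorphisms. We apply \eqref{factor} to each relation.

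Condition (i) says that $\phi_i=z_ip_1$ and $\psi_i=z_ip_2$ for one and the same $z_i\in\Gauss$. Given this, the third relation of (ii) says that $z_jp_1+z_kp_2$ is a multiple of $p_1+z_ip_2$, that is, $z_k=z_iz_j$. So (ii) says that $(z_1,\dots,z_M)$ solves $\Sigma$. Finally, (iii) says that $\chi=\alpha p_1$ and $\omega=\beta p_3$ for homomorphisms $\alpha:E\to E_\theta$ and $\beta:E_\theta\to E$ satisfying $\beta\alpha=z_1$. Thus a solution exists if and only if multiplication by some element of $S$ factors through $E_\theta$.

Let $\pi:E\to E_\theta$ be an isogeny of degree $\ell$, and $\hat\pi$ its dual. If $\ell\in S$, then $\ell=\hat\pi\pi$ is such a factorization. Conversely, let $\ell'=\beta\alpha$ with $\ell'\in S$. Then $\deg\alpha$ divides $\ell'^{\,2}$, and $\hat\pi\alpha\in\Gauss$ has norm $\ell\deg\alpha$. Since $\ell$ is inert in $\Gauss$, it occurs with even exponent in that norm. So $\ell$ divides $\deg\alpha$, and $\ell=\ell'\in S$.
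\end{proof}

\begin{para}\label{proofforms}
{\bf Proof of Theorem \ref{forms}.}
For each relation $\parallel$ in \ref{system}, introduce an unknown point of $\PP^2$ and replace the relation by the equation of $\cC$. The conditions now define a closed subscheme $V$ of the product of $E\times_\Lambda E\times_\Lambda E_\theta$ with a projective $\Lambda$-scheme. This $V$ does not depend on $\kappa$ or $\ell$. By Lemmas \ref{conic} and \ref{solvable}, the fiber of $V$ over the generic point of $A$ has a $K$-point if and only if $\ell\in S$.

Let $\Spec\Gamma$ be the product over $\Lambda$ of the three affine Weierstrass curves, and let $t_1,t_2,t_3\in\Gamma$ be their $x$-coordinates. Then $\Gamma$ is free of rank $8$ over $\Lambda[t_1,t_2,t_3]$, and a basis of it gives a basis of $K$ over $\kappa(t_1,t_2,t_3)$. The restriction of $V$ to $\Spec\Gamma$ is a closed subscheme of a projective space over $\Gamma$. After a Veronese embedding, it is defined by finitely many quadratic forms. Write each homogeneous coordinate as a linear combination of the eight basis elements with unknown coefficients, and expand each form in the same basis. The result is a system $g$ of quadratic forms over $\Lambda[t_1,t_2,t_3]$, which is isotropic over $\kappa(t_1,t_2,t_3)$ exactly when the above fiber has a $K$-point. \hfill\qedsymbol
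\end{para}

\begin{para}\label{level}
Fix a valuation ring $\oo$ of $\bk$ whose residue field $\bar\bk$ has characteristic $5$. The field $\bar\bk$ is algebraically closed.

Given $\ell\in\cP$, one can compute $\theta_\ell\in\Qbar\setminus\{0,1\}$ such that $E_{\theta_\ell}$ is isomorphic to the quotient of $E$ by a subgroup of order $\ell$. It suffices to choose $\theta_\ell$ so that the invariant
$$
256\,\frac{(\theta_\ell^2-\theta_\ell+1)^3}{\theta_\ell^2(\theta_\ell-1)^2}
$$
is a root of $\Phi_\ell(1728,X)$, where $\Phi_\ell$ is the modular polynomial. That root is an algebraic integer, so $\theta_\ell$ and $\theta_\ell-1$ are units of $\oo$. Thus $\theta\mapsto\theta_\ell$ defines a homomorphism $\Lambda\to\oo$. Good reduction preserves the degree of an isogeny \cite[Proposition II.4.4]{Sil94}, so
$$
\text{\it both $\Lambda\to\bk$ and $\Lambda\to\bar\bk$ are of level $\ell$.}
$$
\end{para}

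\section{Locally nilpotent derivations that annihilate a polynomial}

We keep the system $g$ of Theorem \ref{forms}, and we may assume that $r,s\ge1$.

\begin{notation}\label{numbers}
Let $c=2r+2$. Choose an odd integer $j\ge5$, and set $e=3j+6$ and $m=2^{j-4}$. Note that $e$ is odd. We take $j$ so large that
\begin{equation}\label{large}
m\ge ce+(c+1)s
\end{equation}
and that the coefficients of $g$ have degree at most $2j+6$ in $t_1,t_2,t_3$. Choose also an integer $n$ such that $2m\le n\le 2^j$. None of these numbers depends on $\ell$.

Using a new variable $t_0$, make the coefficients of $g$ homogeneous of degree $2j+6$ in $t=(t_0,t_1,t_2,t_3)$. By Lemma \ref{aniso}(a), Theorem \ref{forms} remains true for the homogenized system over $\kappa(t)$. Let $\mu_1,\dots,\mu_{2^j}$ be the products of $t_0^j$ with the squarefree monomials in $\lambda_1/t_0,\dots,\lambda_j/t_0$.

Let $C$ be the $\ZZ^2$-graded polynomial ring over $\Lambda$ in the variables
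$$
\begin{array}{ll}
t_0,\dots,t_3,\quad \lambda_1,\dots,\lambda_j,\quad w_1,\dots,w_m&\text{of degree $(1,0)$,}\\[1mm]
u_1,\dots,u_n,\quad x_{ih}\ \ (1\le i\le c+1,\ 1\le h\le s)&\text{of degree $(0,1)$.}
\end{array}
$$
Write $x_i=(x_{i1},\dots,x_{is})$ and define
$$
W=\sum_{i=1}^m\mu_iw_i^2,\qquad U=\sum_{i=1}^n\mu_iu_i^2,\qquad G_\nu=\sum_{i=1}^{c+1}\mu_i\,g_\nu(x_i)\quad(1\le\nu\le r),
$$
$$
P_0=t_0t_1t_2t_3\,\lambda_1\cdots\lambda_j\,WU,\qquad P_\nu=P_0+G_\nu\quad(1\le\nu\le r),\qquad P=P_0P_1\cdots P_r .
$$
Each $P_\nu$ is homogeneous of degree $(e,2)$.

For the rest of the paper we fix $\ell\in\cP$, and regard $\oo$, $\bk$ and $\bar\bk$ as $\Lambda$-algebras as in \ref{level}. For $\kappa\in\{\bk,\bar\bk\}$, let $C_\kappa=C\otimes_\Lambda\kappa$. Then $P\ne0$ in $C_\kappa$, because $P_0$ involves the $u_i$ and the $G_\nu$ do not.
\end{notation}

\begin{proposition}\label{frozen}
Suppose that $\ell\notin S$, and let $\kappa\in\{\bk,\bar\bk\}$. Let $R$ be a polynomial ring or a Laurent polynomial ring in finitely many variables over $C_\kappa[1/P]$. Then every flow of $R$ fixes all elements of $C_\kappa[1/P]$. In the Laurent case, every flow of $R$ is trivial.
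\end{proposition}

\begin{proof}
A flow $\phi$ fixes the units of $R$. So it fixes the $t_i$, the $\lambda_i$, $W$, $U$ and the $P_\nu$, and hence also the $G_\nu$.

The field $\Frac R$ is purely transcendental over $\kappa(t,\lambda)$. By Theorem \ref{forms} and Lemma \ref{aniso}(a), the system $(G_1,\dots,G_r)$, viewed as a system of quadratic forms with coefficients in $\kappa(t,\lambda)$, is anisotropic over $\Frac R$. Since $\phi$ fixes its coefficients, its value at the vector $(\phi(x_{ih}))$ is $(\phi(G_\nu))=(G_\nu)$, which does not involve $T$. By Lemma \ref{aniso}(b), the $\phi(x_{ih})$ do not involve $T$. So $\phi$ fixes the $x_{ih}$.

The forms $W$ and $U$ are also anisotropic over $\Frac R$, by Lemma \ref{aniso}(a) applied to the form $X^2$. The same argument shows that $\phi$ fixes the $w_i$ and the $u_i$. In the Laurent case, the remaining generators are units.
\end{proof}

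When $\ell\in S$, the $c+1$ copies of $g$ leave enough room to annihilate $c$ polynomials at once.

\begin{proposition}\label{derivation}
Suppose that $\ell\in S$. Let $R$ be a $\ZZ^2$-graded polynomial ring over $C_\bk$ in finitely many homogeneous variables, and let $\qq$ be a prime ideal of $R$ with $\qq\cap\bk[t]=0$. Consider a family $(H_\gamma)$ of at most $c$ elements of $R$ of degree $(e,2)$. Assume that each $H_\gamma$ is the sum of a $\bk$-linear combination of the $G_\nu$ and a polynomial of degree at most $1$ in the $x_{ih}$. Then there is a homogeneous locally nilpotent derivation $D$ of $R$ such that:
\begin{enumerate}
\item $D$ annihilates all variables other than the $x_{ih}$;
\item $D(H_\gamma)\in\qq$ for all $\gamma$;
\item $D(x_{ih})\notin\qq$ for some $i,h$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{forms}, there is a nonzero $\xi\in\bk[t]^s$, whose entries are homogeneous of the same degree, such that $g(\xi)=0$. Let
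$$
\partial_i=\sum_{h=1}^s\xi_h\frac{\partial}{\partial x_{ih}}\quad(1\le i\le c+1)\qquad\text{and}\qquad R'=\bigcap_i\ker\partial_i .
$$
We have $\partial_i\partial_{i'}G_\nu=0$ for $i\ne i'$, and $\partial_i^2G_\nu=2\mu_i\,g_\nu(\xi)=0$. So the entries of the matrix $J=(\partial_iH_\gamma)_{\gamma,i}$ belong to $R'$. They are homogeneous of the same degree.

Let $\rho$ be the rank of $J$ modulo $\qq$. Since $J$ has more columns than rows, we can choose a $\rho\times(\rho+1)$ submatrix of rank $\rho$ modulo $\qq$. Its signed maximal minors, completed by zeros, form a vector $\eta\in(R')^{c+1}$ such that $\eta\not\equiv0$ and $J\eta\equiv0\pmod\qq$. (If $\rho=0$, take $\eta=(1,0,\dots,0)$.) The derivation $D=\sum_i\eta_i\partial_i$ is homogeneous and satisfies (a) and (b). It is locally nilpotent, because it annihilates $R'$ and $D(x_{ih})=\eta_i\xi_h\in R'$. The same formula gives (c), since $\qq$ is prime and $\qq\cap\bk[t]=0$.
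\end{proof}

\begin{para}\label{proofhyp}
{\bf Proof of Theorem \ref{hyp}.}
Take $S$ recursively enumerable but not recursive. The polynomial $P\in C_\bk$ has coefficients in $\Qbar$ and can be computed from $\ell$. It is homogeneous for the total degree, and neither its degree nor the number of variables depends on $\ell$.

If $\ell\in S$, apply Proposition \ref{derivation} to $R=C_\bk$, $\qq=0$ and $P_0,\dots,P_r$. We obtain a nonzero locally nilpotent derivation $D$ of $C_\bk$ with $D(P)=0$. Any such derivation extends to a locally nilpotent derivation of $C_\bk[1/P]$. If $\ell\notin S$, then $C_\bk[1/P]$ is stably rigid by Proposition \ref{frozen}. This proves that (b), (c) and (d) are undecidable.

For (a), adjoin five variables $y_0,\dots,y_4$. Let $\Pi=y_2y_3y_4P$ and let $\delta$ be its total degree. Write $2\delta=\alpha+\beta$ with $\alpha,\beta\ge2$ relatively prime: take $\delta\pm1$ if $\delta$ is even, and $\delta\pm2$ if $\delta$ is odd. Since integer points are Zariski dense, there is a form $\Phi\in\ZZ[y_0,\dots,y_4]$ of degree $2\delta$ such that $\Psi=y_0^\alpha y_1^\beta+5\Phi$ defines a smooth hypersurface of $\PP^4_\bk$. Define
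$$
F=\Psi-\Pi^2\qquad\text{and}\qquad B=C_\bk[y_0,\dots,y_4]/(F).
$$
Give arbitrary values to the variables of $C_\bk$. The five polynomials $\partial F/\partial y_i$ then have leading forms $\partial\Psi/\partial y_i$, so they have only finitely many common zeros. Hence the singular locus of $\Spec B$ has dimension at most $\dim C_\bk=\dim B-4$, and $B$ is a UFD by Lemma \ref{ufd}.

If $\ell\in S$, extend the above $D$ by $D(y_i)=0$. Then $D(F)=0$, and the induced derivation of $B$ is nonzero because $C_\bk\to B$ is injective. So $B$ is non-rigid.

Suppose that $\ell\notin S$. The reduction of $B$ is
$$
\bar B=C_{\bar\bk}[y_0,\dots,y_4]/(y_0^\alpha y_1^\beta-\Pi^2).
$$
By Lemma \ref{monomial}, $\bar B$ is a domain, $\bar B_\Pi$ is a Laurent polynomial ring over $C_{\bar\bk}[1/P]$, and $\Spec\bar B$ is singular wherever $\Pi$ vanishes. So its regular locus is $\bbD(\Pi)$, and $B$ is rigid by Propositions \ref{frozen} and \ref{criterion}. \hfill\qedsymbol
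\end{para}

\section{Cylinders in smooth Fano varieties}

\begin{notation}
Let $R$ be obtained from $C_\bk$ by adjoining variables $y_0,\dots,y_{c-1}$ of degree $(1,0)$ and $v_0,\dots,v_{c-1}$ of degree $(0,1)$. Then $R$ is the bigraded coordinate ring of $\PP^a\times\PP^b$, where
$$
a=j+m+c+3\qquad\text{and}\qquad b=n+(c+1)s+c-1 .
$$
From \eqref{large} and $n\ge2m$, we get
\begin{equation}\label{ineq}
a+1>ce,\qquad b+1>2c,\qquad \min(a,b)\ge c+3,\qquad n\ge a+(c+1)s .
\end{equation}
We use each $P_\nu$ twice, and define $c$ forms of degree $(e,2)$ by
$$
f_{2\nu}=y_{2\nu}^e\,v_{2\nu}^2-P_\nu,\qquad f_{2\nu+1}=y_{2\nu+1}^e\,v_{2\nu+1}^2-P_\nu\qquad(0\le\nu\le r).
$$
Let $\cL$ be the space of forms of degree $(e,2)$ in the ideal of $R$ generated by the $u_i$ and the $v_\gamma$. Elements of $\cL$ have degree at most $1$ in the $x_{ih}$. Note that $\cL$ contains $P_0$ and the monomials $y_\gamma^ev_\gamma^2$.
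\end{notation}

\begin{lemma}\label{smooth}
One can compute $L_0,\dots,L_{c-1}\in\cL$, with coefficients in $\ZZ$, such that the forms $F_\gamma=f_\gamma+5L_\gamma$ define a smooth subscheme of codimension $c$ in $\PP^a\times\PP^b$.
\end{lemma}

\begin{proof}
It suffices to show that a general element of $\cL^c$ has this property. Indeed, integer points are dense in $\cL^c$, and they can be tested one after another with the Jacobian criterion.

Let $Z\subset\PP^a\times\PP^b$ be the set where all $u_i$ and $v_\gamma$ vanish. The linear system $\cL$ has no base points outside $Z$. So the universal zero scheme in $((\PP^a\times\PP^b)\setminus Z)\times\cL^c$ is a bundle of affine spaces over the first factor, smooth of codimension $c$. By generic smoothness, a general member is smooth of codimension $c$ outside $Z$.

At a given point of $Z$, consider the $c\times(n+c)$ matrix of partial derivatives of the $F_\gamma$ with respect to the variables $u$ and $v$. It is an affine function of $(L_\gamma)\in\cL^c$. This function is surjective, because $\cL$ contains the product of any one of these variables with any form of degree $(e,1)$. So the matrix has rank less than $c$ only on a subset of codimension $n+1$ of $\cL^c$. By \eqref{ineq}, we have $\dim Z=a+(c+1)s-1<n+1$. Hence, for a general member, the matrix has rank $c$ at every point of $Z$.
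\end{proof}

We let $B=R/(F_0,\dots,F_{c-1})$, and we let $Y\subset\PP^a\times\PP^b$ be the corresponding scheme.

\begin{lemma}\label{fano}
The ring $B$ is a UFD of dimension $a+b+2-c$, and $Y$ is a smooth Fano variety. We have $\Pic Y=\ZZ^2$ and $B_d=H^0(Y,\cO_Y(d))$ for all $d\in\ZZ^2$. The ample classes are the $\cO_Y(d_1,d_2)$ with $d_1,d_2>0$.
\end{lemma}

\begin{proof}
Remove from $\Spec B$ the set where all variables of degree $(1,0)$ vanish, and the set where all variables of degree $(0,1)$ vanish. These sets have dimensions $b+1$ and $a+1$. What remains is a principal $\Gm^2$-bundle $\Omega$ over $Y$, so it is smooth of dimension $a+b+2-c$. By \eqref{ineq}, $B$ has that dimension and the complement of $\Omega$ has codimension at least $4$. So $B$ is a UFD by Lemma \ref{ufd}, and $Y$ is irreducible. Since $B=\cO(\Omega)$, we have $B_d=H^0(Y,\cO_Y(d))$.

The preimage in $\Omega$ of a prime divisor of $Y$ is defined by a homogeneous prime ideal of height $1$, which is principal. So $\cO_Y(1,0)$ and $\cO_Y(0,1)$ generate $\Pic Y$. As $\dim Y>\max(a,b)$, each of the two projections contracts a curve of $Y$. Intersecting with these curves shows that the two classes are independent, and gives the description of the ample classes. By adjunction, $-K_Y$ has degree $(a+1-ce,\ b+1-2c)$, so it is ample by \eqref{ineq}.
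\end{proof}

\begin{proposition}\label{no}
If $\ell\notin S$, then $B$ is rigid and $Y$ contains no cylinder.
\end{proposition}

\begin{proof}
The $F_\gamma$ have coefficients in $\oo$, and the reduction of $B$ is
$$
\bar B=C_{\bar\bk}[y_0,v_0,\dots,y_{c-1},v_{c-1}]/(f_0,\dots,f_{c-1}).
$$
Since $e$ is odd, we may apply Lemma \ref{monomial}(a) $c$ times. We find that $\bar B$ is a domain and that $\bar B_P$ is a Laurent polynomial ring in $c$ variables over $C_{\bar\bk}[1/P]$. In particular, $\Spec\bar B$ has codimension $c$ in its ambient affine space, and $\bbD(P)$ is regular.

Consider a closed point of $\Spec\bar B$ at which some $P_\nu$ vanishes. The monomials $y_{2\nu}^ev_{2\nu}^2$ and $y_{2\nu+1}^ev_{2\nu+1}^2$ vanish there. By Lemma \ref{monomial}(b), at that point
$$
df_{2\nu}=-dP_\nu=df_{2\nu+1}.
$$
So the Jacobian matrix has rank less than $c$, and the point is singular. Thus the regular locus of $\Spec\bar B$ is exactly $\bbD(P)$.

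By Proposition \ref{frozen}, every flow of $\bar B_P$ is trivial. So $B$ is rigid by Proposition \ref{criterion}, and $Y$ contains no cylinder by Lemma \ref{lift}.
\end{proof}

\begin{proposition}\label{yes}
If $\ell\in S$, then $B$ has a nonzero homogeneous locally nilpotent derivation that annihilates all variables of degree $(1,0)$. Moreover, $Y$ contains an $H$-polar cylinder for every ample divisor $H$.
\end{proposition}

\begin{proof}
The ideal $\qq=(F_0,\dots,F_{c-1})$ is prime. It is generated in degree $(e,2)$, so it contains no variable and $\qq\cap\bk[t]=0$. Modulo $\cL$, each $F_\gamma$ is either $0$ or one of the $-G_\nu$. So Proposition \ref{derivation} applies to the $F_\gamma$. The derivation that it provides maps $\qq$ into itself, and induces a homogeneous locally nilpotent derivation $D$ of $B$. This $D$ annihilates all variables other than the $x_{ih}$, and $D(x_{ih})\ne0$ for some $i,h$.

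Let $H$ be ample, of degree $d=(d_1,d_2)$. Since $d_1,d_2>0$, we can multiply $D$ by a monomial in $t_0$ and $u_1$ so that its degree becomes a multiple of $d$. The new derivation is locally nilpotent and maps $B^{(d)}$ into itself. It does not annihilate $t_0^{d_1}u_1^{d_2-1}x_{ih}\in B_d$. So $B^{(d)}$ is non-rigid. By Lemma \ref{fano} this is the section ring of $H$, and \ref{known}(c) gives an $H$-polar cylinder.
\end{proof}

\begin{para}\label{proofmain}
{\bf Proof of Theorem \ref{main}.}
Given $\ell$, compute $\theta_\ell$ as in \ref{level} and then the forms $F_\gamma$ as in Lemma \ref{smooth}. Let $Y_\ell=Y$ and $B_\ell=B$. Apart from the value of the dimension, assertions (a), (b) and (c) follow from \ref{fano}, \ref{yes} and \ref{no}, respectively. We have
$$
\dim Y=(j+m+n)+(c+1)s+c+2 ,
$$
where $c$ and $s$ depend only on $S$. For a given $j$, the choice of $n$ in \ref{numbers} lets $j+m+n$ take every value from $j+3m$ to $j+17m$. When $j$ is replaced by $j+2$, the new interval begins at $j+2+12m\le j+17m$. So every sufficiently large dimension occurs. \hfill\qedsymbol
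\end{para}

\begin{para}\label{proofundec}
{\bf Proof of Corollary \ref{undec}.}
Take $S$ recursively enumerable but not recursive. Questions (a) and (b) are undecidable by Theorem \ref{main} and \ref{known}(c).

For (c), grade $B_\ell$ by the total degree and let $X_\ell=\Proj B_\ell$. This is a complete intersection of dimension $N+1$ in $\PP^{a+b+1}$. Since $B_\ell$ is a UFD, $X_\ell$ is locally factorial and has Picard number $1$. Its anticanonical sheaf is $\cO(a+b+2-ce-2c)$, which is ample by \eqref{ineq}. By Lemma \ref{fano}, $B_\ell$ is the Cox ring of the smooth Fano variety $Y_\ell$, and such a ring has log terminal singularities \cite{GOST15}. The punctured spectrum of $B_\ell$ is a $\Gm$-bundle over $X_\ell$. So $X_\ell$ is log terminal and Gorenstein, hence canonical. By \ref{known}(b) and Lemma \ref{lift}, $X_\ell$ contains a cylinder if and only if $B_\ell$ is non-rigid, that is, if and only if $\ell\in S$.

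For the last assertion, let $R_0\subset B_\ell$ be the polynomial ring in the variables of degree $(1,0)$, and let $L=\Frac R_0$. Then $B'=B_\ell\otimes_{R_0}L$ is a UFD, graded by the second component of the degree. Its Proj is a smooth complete intersection of $c$ quadrics in $\PP^b_L$, and it is Fano because $b+1>2c$. If $\ell\in S$, then $B'$ is non-rigid by Proposition \ref{yes}, so $\Proj B'$ contains a cylinder by \ref{known}(b). Conversely, if $\Proj B'$ contains a cylinder, Lemma \ref{lift} gives a nonzero locally nilpotent derivation of $B'$. It annihilates $L$, and its product with a suitable nonzero element of $R_0$ maps $B_\ell$ into itself. So $B_\ell$ is non-rigid and $\ell\in S$. \hfill\qedsymbol
\end{para}

\begin{remark}
The algebraic numbers $\theta_\ell$ serve only to keep the size of the equations fixed. Suppose that we set $\theta=-1$, omit $\chi$ and $\omega$, and replace condition (iii) of \ref{system} by $\phi_1=\ell p_1$. The argument of Section \ref{secforms} then gives a system $g$ with coefficients in $\ZZ[\frac12][t_1,t_2,t_3]$, computable from $\ell$, which in both characteristics is isotropic if and only if $\ell\in S$. Nothing else about $g$ was used afterwards. So if the dimension and the degrees are allowed to vary, the questions of Corollary \ref{undec} and Theorem \ref{hyp} are undecidable for equations with integer coefficients.
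\end{remark}

\end{document}
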